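# Fano manifolds without birational contractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth complex Fano variety of dimension $n$ on which every effective divisor is nef. Its Picard number $\rho_X$ is at most $n$, and the cases $\rho_X=n$ and $\rho_X=n-1$ were classified by Druel and by Ou. We give a structure theorem for every value of $n-\rho_X$: the variety $X$ is obtained, by explicit double covers and products with $\mathbb P^1$, from a Fano manifold of the same kind of dimension at most $3(n-\rho_X)$. In particular $\rho_X\le \frac23 n$ unless $X$ maps onto $\mathbb P^1$. Both bounds are sharp.

## 1. Introduction

Let $X$ be a Fano manifold of dimension $n$, that is, a smooth complex projective variety with $-K_X$ ample. By Mori theory, the contractions of $X$ correspond to the faces of its cone of curves. Here we consider the case where $X$ has *no birational contraction* other than isomorphisms. It is equivalent to ask that every effective divisor on $X$ is nef.

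This holds for rational homogeneous spaces, and more generally when the tangent bundle is nef. Among toric manifolds it characterizes products of projective spaces [FS]. The class is nevertheless much larger: its members can have moduli, and their contractions need not be equidimensional.

Wiśniewski showed that such a variety has Picard number $\rho_X\le n$ [W, Theorem 2.2]. This raises the problem of describing $X$ when $\rho_X$ is large compared with $n$. Druel [D] solved it for $\rho_X=n$, and Ou [O] for $\rho_X=n-1$. To our knowledge no structure theorem is available for $\rho_X\le n-2$ without further hypotheses, such as nefness of the tangent bundle [K].

We treat all values of $n-\rho_X$ at once. Let $Z$ be a Fano manifold, possibly a point, let $L$ be a line bundle on $Z$, and let $r\geq1$. A *double cover of type $(L,r)$* is a double cover of $Z\times(\mathbb P^1)^r$ branched along a member of $|L^{\otimes2}\boxtimes\mathcal O(2,\dots,2)|$. We write $\kappa(L)$ for the Iitaka dimension of $L$.

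**Theorem 1.1.** *A smooth projective variety $X$ of dimension $n$ is Fano with no birational contraction if and only if*
$$X\cong(\mathbb P^1)^{r_0}\times\bigl(W_1\times_Z\cdots\times_Z W_m\bigr)$$
*for some $r_0,m\ge0$ (the fiber product being $Z$ when $m=0$), where:*

1. *$Z$ is a Fano manifold with no birational contraction and no contraction onto $\mathbb P^1$;*
2. *$W_j$ is a double cover of type $(L_j,r_j)$, with $L_j$ nef and $r_j+\kappa(L_j)\ge3$;*
3. *$-K_Z-L_1-\dots-L_m$ is ample.*

*In this situation $\dim Z-\rho_Z=n-\rho_X$, and*
$$\dim Z\le 3(n-\rho_X).$$

The bound on $\dim Z$ comes from a decomposition theorem which requires neither smoothness nor any assumption on $K_X$.

**Theorem 1.2.** *Let $X$ be a normal $\mathbb Q$-factorial projective variety whose pseudoeffective cone is generated by finitely many classes of semiample divisors. Then this cone is simplicial, and there are contractions $X\to X_a$, $a=1,\dots,k$, such that:*

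1. *the morphism $X\to X_1\times\dots\times X_k$ is finite and surjective, and $\rho_X=\sum_a\rho_{X_a}$;*
2. *$\dim X_a\ge 2\rho_{X_a}-1\geq 1$ for every $a$;*
3. *every contraction of $X$ onto a curve is one of the $X\to X_a$.*

We have the following applications.

**Corollary 1.3.** *Let $X$ be a Fano manifold of dimension $n$ with no birational contraction.*

*Then $X$ has at least $3\rho_X-2n$ contractions onto $\mathbb P^1$. If it has none, then $\rho_X\le\frac23n$, and in case of equality $X$ is a finite cover of a product of threefolds of Picard number $2$.*

*If $X$ contains no curve of anticanonical degree $1$, then $X\cong(\mathbb P^1)^{r_0}\times Z$ with $\dim Z\le3(n-\rho_X)$.*

**Corollary 1.4.** *Fix $\delta\geq0$, and consider the varieties of Theorem 1.1 with $n-\rho_X=\delta$, in all dimensions. Then $Z$ belongs to finitely many deformation families, and at most $3\delta$ of the $L_j$ are non trivial. Each trivial $L_j$ gives a direct factor of $X$ which is a double cover of $(\mathbb P^1)^{r_j}$.*

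Thus for each $\delta$ the classification in all dimensions reduces to dimension at most $3\delta$. We do not attempt to list the finitely many families of $Z$ when $\delta\ge2$.

For $\delta=0$ and $\delta=1$, Theorem 1.1 gives back the smooth case of the classifications in [D] and [O] (see Example 5.2). Those papers also allow mild singularities, which we do only in Theorem 1.2. The general plan of first mapping $X$ finitely onto a product, and then studying the cover, is theirs.

Section 2 collects the results that we use. In Section 3 we attach to $X$ a graph whose vertices are the extremal rays, in analogy with the Dynkin diagram constructed for smooth $\mathbb P^1$-fibrations in [OSWW]. Using the foliations defined by the contractions, we show that its connected components give the factors in Theorem 1.2.

Section 4 contains the proof of Theorem 1.1. The main point is that a contraction onto $\mathbb P^1$ presents $X$ as a cover of degree at most $2$ of a product $Y\times\mathbb P^1$. We deduce this from Bogomolov's inequality, so that no classification of threefolds is needed. The corollaries and some examples are in Section 5.

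## 2. Preliminaries

All varieties are defined over $\mathbb C$.

Let $X$ be a normal projective variety. We denote by $\mathcal N_1(X)$ the real vector space of $1$-cycles modulo numerical equivalence, and by $\overline{\operatorname{NE}}(X)$ the closed cone of curves. For a closed subset $T\subseteq X$, we let $\mathcal N_1(T,X)$ be the subspace spanned by the curves in $T$.

A *contraction* is a surjective morphism with connected fibers onto a normal projective variety. It is determined by the curves that it contracts, and it is *of fiber type* if it lowers the dimension.

**Remark 2.1.** Let $\pi\colon X\to Y$ be a contraction and $T\subseteq X$ a closed subset. Every curve in $\pi(T)$ is the image of a curve in $T$, so
$$\mathcal N_1\bigl(\pi^{-1}(\pi(T)),X\bigr)\subseteq\mathcal N_1(T,X)+\ker\pi_*.$$

**2.2. Contractions of Fano manifolds.** Let $X$ be a Fano manifold. Its nef cone is rational polyhedral and nef divisors are semiample. If $h\colon X\to\Sigma$ is a contraction, a line bundle of degree zero on all curves contracted by $h$ is the pull-back of a line bundle on $\Sigma$ [KM, Theorems 3.3 and 3.7]. In particular a prime divisor with this property equals $h^*\Gamma$ for an effective Cartier divisor $\Gamma$.

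It follows that $X$ has no birational contraction exactly when every nef and big divisor is ample, that is, when the nef and pseudoeffective cones coincide. Then $X$ satisfies the hypothesis of Theorem 1.2.

Fano manifolds are rationally connected, and those of a given dimension form finitely many deformation families [KMM]. A smooth projective variety dominated by a Fano manifold is rationally connected, hence simply connected.

We need two results on targets of contractions. The first is due to Ando [A, Theorem 3.1]; see also [W, Theorem 1.2].

**Theorem 2.3.** *Let $X$ be a Fano manifold and $\pi\colon X\to Y$ the contraction of an extremal ray. Assume that all fibers have dimension $1$. Then $Y$ is smooth, $\mathcal E=\pi_*\mathcal O_X(-K_X)$ is locally free of rank $3$, and $X$ embeds in $\mathbb P(\mathcal E)$ as a flat family of conics.*

A contraction $h$ of fiber type, with general fiber $F$, is *quasi elementary* if $\mathcal N_1(F,X)=\ker h_*$. This notion and the next result are due to Casagrande [C, Theorem 1.1].

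**Theorem 2.4.** *If a Fano manifold has a quasi elementary contraction onto a surface $\Sigma$, then $\Sigma$ is a smooth del Pezzo surface.*

If $X$ is Fano with no birational contraction, then every extremal ray contains curves through a general point. Hence every contraction of fiber type of $X$ is quasi elementary.

**2.5. Semistability and Lefschetz theorems.** Let $S$ be a smooth projective surface and $D$ a nef and big divisor on $S$. If $\mathcal Q$ is a torsion free sheaf of rank $r$ which is slope semistable with respect to $D$, then *Bogomolov's inequality* gives
$$\operatorname{ch}_2(\mathcal Q)\le \frac{c_1(\mathcal Q)^2}{2r},$$
see [HL, Theorem 7.3.3].

On a smooth projective curve, finite pull-backs and tensor products of semistable bundles are semistable. This has the following consequence.

**Remark 2.6.** Let $g\colon\widetilde C\to C$ be a morphism of degree $d\ge 1$ between smooth irreducible projective curves, and $N$ a line bundle on $\widetilde C$. Then every non zero subsheaf of $g_*N$ has slope at most $(\deg N)/d$.

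Indeed, if $\mathcal W\subseteq g_*N$ is the maximal destabilizing subsheaf, then $g^*\mathcal W$ is semistable and has a non zero map to $N$.

Finally we need a special case of the hard Lefschetz theorem for semismall maps [dCM].

**Theorem 2.7.** *Let $N$ be a semiample and big divisor on a smooth projective threefold $T$. If the associated morphism contracts no surface to a point, then cup product with $N$ is injective on $H^2(T,\mathbb Q)$.*

## 3. Varieties whose effective divisors are nef

In this section we prove Theorem 1.2. We fix $X$ as in its statement, and set $n=\dim X$ and $\rho=\rho_X$.

The nef and pseudoeffective cones of $X$ coincide. Each face of $\overline{\operatorname{NE}}(X)$ has a contraction, defined by the sum of the semiample generators which vanish on it. These generators descend to the target, so the kernel of the push-forward on $\mathcal N_1(X)$ is the span of the face.

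For an extremal ray $R$ we write $\pi_R\colon X\to Y_R$ for its contraction. It is of fiber type, because it is defined by a divisor which is not big.

**3.1. The foliation generated by a set of rays.** Let $K=\mathbb C(X)$, and let $\mathcal T=\operatorname{Der}(K/\mathbb C)$ be the $K$-vector space of rational vector fields. Set $\mathcal F_R=\operatorname{Der}(K/\mathbb C(Y_R))$.

Given a set $S$ of extremal rays, let $\mathcal L_S$ be the smallest $K$-subspace of $\mathcal T$ which contains $\mathcal F_R$ for all $R\in S$ and is closed under the Lie bracket. It is spanned by the iterated brackets $[v_1,[v_2,\dots,v_s]\dots]$, where each $v_t$ lies in one of these $\mathcal F_R$.

The next lemma is a version of the chain constructions of Campana [Ca] and Wiśniewski [W].

**Lemma 3.2.** *If $S$ spans $\mathcal N_1(X)$, then $\mathcal L_S=\mathcal T$. Otherwise there is a non zero effective divisor $D$ with $D\cdot R=0$ for every $R\in S$.*

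*Proof.* Choose a dense open subset $U\subseteq X_{reg}$ such that:

- for each $R\in S$, the restriction of $\pi_R$ to $U$ is smooth, with smooth image and irreducible fibers;
- $\mathcal L_S$ defines a subbundle $\mathcal L\subseteq T_U$, spanned at every point by iterated brackets of regular vector fields belonging to the $\mathcal F_R$.

For an irreducible closed subset $T\subseteq U$ and $R\in S$, set
$$T^R=U\cap\pi_R^{-1}\bigl(\overline{\pi_R(T)}\bigr).$$
This is again irreducible, since $\pi_R|_U$ is smooth with irreducible fibers.

The bundle $\mathcal L$ is involutive and contains the tangent spaces to the connected fibers of $\pi_R|_U$. Hence it is the inverse image of a subbundle of the tangent bundle of $\pi_R(U)$. So if $T$ is generically tangent to $\mathcal L$, the same holds for $T^R$.

Start from a point $x\in U$ and apply these operations until the dimension stops growing. We get an irreducible $T\ni x$, generically tangent to $\mathcal L$, with $T^R=T$ for all $R\in S$. By Remark 2.1, $\mathcal N_1(\overline T,X)$ is contained in the span of $S$.

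Regular vector fields in $\mathcal F_R$ are tangent to $T$, and so are their brackets. Thus $\dim T=\operatorname{rk}\mathcal L$, and the leaves of $\mathcal L$ are algebraic.

If $\mathcal L_S=\mathcal T$, then $\overline T=X$, so $S$ spans $\mathcal N_1(X)$.

Suppose that $\mathcal L_S\ne\mathcal T$. A foliation with algebraic leaves is induced by a rational map [AD, Lemma 3.2], so some non constant $u\in K$ is killed by $\mathcal L_S$. Since $\mathbb C(Y_R)$ is algebraically closed in $K$, we have $u\in\mathbb C(Y_R)$ for every $R\in S$. The divisor of zeros $D$ of $u$ therefore misses the general fiber of $\pi_R$, and $D\cdot R=0$. As $D\not\equiv0$, the set $S$ does not span $\mathcal N_1(X)$. ∎

**Corollary 3.3.** *The cone $\overline{\operatorname{NE}}(X)$ is simplicial.*

*Proof.* Choose extremal rays $R_1,\dots,R_\rho$ spanning $\mathcal N_1(X)$. For each $i$, Lemma 3.2 gives a non zero effective divisor vanishing on $R_j$ for all $j\ne i$. It is nef, hence positive on $R_i$. So every class in $\overline{\operatorname{NE}}(X)$ has non negative coordinates with respect to $R_1,\dots,R_\rho$. ∎

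**3.4. The graph of $X$.** We identify the extremal rays with the elements of $\Lambda=\{1,\dots,\rho\}$. For $S\subseteq\Lambda$, let $X\to Y_S$ be the contraction of the corresponding face, so that $\rho_{Y_S}=\rho-|S|$. Set
$$\mathcal F_S=\operatorname{Der}(K/\mathbb C(Y_S)),\qquad f(S)=\dim_K\mathcal F_S=n-\dim Y_S.$$
Then $\mathcal L_S\subseteq\mathcal F_S$, $f(i)\ge1$, and $f(\Lambda)=n$.

For $S,T\subseteq\Lambda$ we have $\mathcal F_S+\mathcal F_T\subseteq\mathcal F_{S\cup T}$. The morphism $Y_{S\cap T}\to Y_S\times Y_T$ contracts no curve, so it is finite, and $\mathcal F_S\cap\mathcal F_T=\mathcal F_{S\cap T}$. Therefore
$$f(S)+f(T)\le f(S\cup T)+f(S\cap T).\tag{3.5}$$

We join two distinct vertices $i,j\in\Lambda$ by an edge when
$$f(\{i,j\})>f(i)+f(j).$$
If $i$ and $j$ are not joined, then $\mathcal F_i+\mathcal F_j=\mathcal F_{\{i,j\}}$, so this sum is closed under the bracket.

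**Lemma 3.6.** *Let $S,T\subseteq\Lambda$ be disjoint, with no edge between them. Then $\mathcal L_{S\cup T}=\mathcal L_S+\mathcal L_T$.*

*Proof.* Fix $j\in T$ and consider
$$\mathcal M=\{v\in\mathcal L_S\mid [\mathcal F_j,v]\subseteq\mathcal L_S+\mathcal F_j\}.$$
By the Leibniz rule this is a $K$-subspace. It contains $\mathcal F_i$ for every $i\in S$, because $i$ and $j$ are not joined.

Let $v,v'\in\mathcal M$ and $w\in\mathcal F_j$. Write $[w,v]=v_1+w_1$ with $v_1\in\mathcal L_S$ and $w_1\in\mathcal F_j$. Then
$$[[w,v],v']=[v_1,v']+[w_1,v']\in\mathcal L_S+\mathcal F_j.$$
The same holds with $v$ and $v'$ exchanged, so the Jacobi identity gives $[v,v']\in\mathcal M$. Hence $\mathcal M=\mathcal L_S$.

Thus $\mathcal L_S+\mathcal L_T$ is stable under bracket with $\mathcal F_j$ for every $j\in T$, and by symmetry with $\mathcal F_i$ for every $i\in S$. So it contains all the iterated brackets which span $\mathcal L_{S\cup T}$. The other inclusion is clear. ∎

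*Proof of Theorem 1.2.* The pseudoeffective cone is dual to $\overline{\operatorname{NE}}(X)$, so it is simplicial by Corollary 3.3.

Let $S_1,\dots,S_k$ be the connected components of the graph, and set $X_a=Y_{\Lambda\smallsetminus S_a}$. Then $\rho_{X_a}=|S_a|$. By Lemmas 3.2 and 3.6 we have $\mathcal T=\sum_a\mathcal L_{S_a}$, so $n\le\sum_af(S_a)$. On the other hand, for every $a$, (3.5) gives
$$\sum_bf(S_b)\le f(S_a)+f(\Lambda\smallsetminus S_a)\le n.$$
So equality holds throughout. This means that $\dim X_a=f(S_a)$ and $\sum_a\dim X_a=n$. The morphism $X\to\prod_aX_a$ contracts no curve, hence it is finite and surjective. This proves (1).

For (2), let $T\subsetneq S_a$ be non empty, and choose $j\in S_a\smallsetminus T$ joined to some $i\in T$. By (3.5),
$$f(T\cup\{j\})-f(T)\ge f(\{i,j\})-f(i)\ge f(j)+1\ge2.$$
Starting from a single vertex, we get $f(S_a)\ge2|S_a|-1$.

For (3), a contraction onto a curve has the form $X\to Y_{\Lambda\smallsetminus\{i\}}$, with $f(\Lambda\smallsetminus\{i\})=n-1$. For $j\neq i$, apply (3.5) to $\{i,j\}$ and $\Lambda\smallsetminus\{i\}$. We get $f(\{i,j\})\le f(j)+1$, so $i$ is an isolated vertex. ∎

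**Corollary 3.7.** *The variety $X$ has at least $3\rho-2n$ contractions onto a curve. If it has none and $3\rho=2n$, then every $X_a$ is a threefold of Picard number $2$.*

*Proof.* We have $3\rho-2n=\sum_a(3\rho_{X_a}-2\dim X_a)$. A curve contributes $1$ to the sum, and any other factor of Picard number $1$ contributes at most $-1$. A factor with $\rho_{X_a}\ge2$ contributes at most $2-\rho_{X_a}$, and it contributes $0$ only if it is a threefold of Picard number $2$. ∎

## 4. Fano manifolds with a contraction onto a curve

In this section we prove Theorem 1.1. Let $X$ be a Fano manifold with no birational contraction, and let $\varphi\colon X\to\mathbb P^1$ be a contraction.

The class $A=\varphi^*\mathcal O(1)$ spans an extremal ray of the simplicial nef cone. So there is a unique extremal ray $R$ of $\overline{\operatorname{NE}}(X)$ with $A\cdot R>0$, which we call the *ray dual to $\varphi$*. Let $\pi\colon X\to Y$ be its contraction. The morphism
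$$\psi=(\pi,\varphi)\colon X\longrightarrow Y\times\mathbb P^1$$
contracts no curve, and $\dim Y<n$. Hence $\psi$ is finite and surjective.

By Theorem 2.3, $Y$ is smooth and $\pi$ is a conic bundle. Every effective divisor on $Y$ is nef, because its pull-back is.

**Proposition 4.1.** *One of the following holds:*

1. *$\psi$ is an isomorphism;*
2. *$\psi$ is a double cover branched along a member of $|L^{\otimes2}\boxtimes\mathcal O(2)|$, where $L$ is nef, $\kappa(L)\ge2$, and $-K_Y-L$ is ample.*

*In both cases $Y$ is Fano with no birational contraction, and $R$ contains the class of a curve $\ell$ with $A\cdot\ell=1$.*

*Proof.* Everything is clear in the first case, so we assume that $d=\deg\psi\geq2$. On a fiber of $\pi$, the divisors $A$ and $K_{X/Y}$ have degrees $d$ and $-2$. So there is a $\mathbb Q$-divisor $D$ on $Y$ with
$$K_{X/Y}\sim_{\mathbb Q}-M+\pi^*D,\qquad M:=\tfrac2dA.\tag{4.2}$$

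The ramification divisor $\operatorname{Ram}$ of $\psi$ has class $(2-\frac2d)A+\pi^*D$. In particular it is non zero. It is effective, hence nef. The nef cone is simplicial, and its generators other than $A$ span the classes coming from $Y$. Therefore $D$ is nef, hence semiample.

**Claim 4.3.** *We have $\kappa(D)\ge2$.*

*Proof of the Claim.* Suppose that $\kappa(D)\le1$, and let $h\colon X\to\Sigma$ be the contraction defined by $A+\pi^*D$. We first show that $h$ factors through $\psi$.

If $\kappa(D)=0$, then $h=\varphi$. If $\kappa(D)=1$, then $\pi^*D$ defines a second contraction $\varphi'\colon X\to\mathbb P^1$, which factors through $\pi$. In this case $\Sigma$ is a surface of Picard number $2$ with two distinct contractions onto $\mathbb P^1$. It is a smooth del Pezzo surface, by Theorem 2.4 if $n\geq3$ and because $\Sigma=X$ if $n=2$. Thus $\Sigma\cong\mathbb P^1\times\mathbb P^1$ and $h=(\varphi,\varphi')$.

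Now $\operatorname{Ram}$ has degree zero on the curves contracted by $h$. Its components are nef, so each component $P$ has the same property. By 2.2, $P$ is the pull-back under $h$, and hence under $\psi$, of an effective Cartier divisor. Then $\psi$ has ramification index $1$ along $P$, a contradiction. ∎

Let $F$ be a general fiber of $\varphi$. It is smooth and irreducible, and $F\to Y$ is finite and flat of degree $d$. By (4.2), $K_{F/Y}$ is numerically the pull-back of $D$. Set $\mathcal V=\pi_*\mathcal O_F$.

**Claim 4.4.** *In rational cohomology, $c_1(\mathcal V)=-\frac d2D$ and $\operatorname{ch}_2(\mathcal V)=\frac d4D^2$.*

*Proof of the Claim.* By (4.2) we have $-K_X=M+\pi^*N$, with $N=-K_Y-D$. Consider $p\colon\mathbb P(\mathcal E)\to Y$ as in Theorem 2.3, and set $\xi=c_1(\mathcal O(1))-p^*N$. Then $\xi|_X=M$.

Let $c_1,c_2$ be the Chern classes of the $\mathbb Q$-twisted bundle $\mathcal E'=\mathcal E\langle-N\rangle$, so that
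$$p_*\xi^2=1,\qquad p_*\xi^3=c_1,\qquad p_*\xi^4=c_1^2-c_2.$$
Write $[X]=2\xi+p^*B$. By adjunction $K_{X/Y}=-M+\pi^*(c_1+B)$, so $c_1+B=D$. Since $M^2=0$, we also have
$$0=\pi_*M^2=2c_1+B,\qquad 0=\pi_*M^3=2(c_1^2-c_2)+c_1B.$$
Hence $c_1=-D$ and $c_2=0$, so that $\operatorname{ch}(\mathcal E')=3-D+\frac12D^2+\cdots$.

Let $\tau$ be the relative Todd class of $\pi$. The sheaves $\mathcal O_X$, $\mathcal O_X(-K_X)$ and $\mathcal O_F$ have no higher direct images. Using $A^2=0$, the Grothendieck–Riemann–Roch theorem gives
$$1=\pi_*\tau,\qquad\operatorname{ch}(\mathcal E')=\pi_*\bigl((1+M)\tau\bigr),\qquad\operatorname{ch}(\mathcal V)=\pi_*(A\tau).$$
Thus $\operatorname{ch}(\mathcal V)=\frac d2(\operatorname{ch}(\mathcal E')-1)$, which gives the statement. ∎

**Claim 4.5.** *We have $d=2$.*

*Proof of the Claim.* Let $S\subseteq Y$ be a general complete intersection surface of very ample divisors, with $S=Y$ if $\dim Y=2$. By the Lefschetz theorem $S$ is simply connected. Its inverse image $F_S\subseteq F$ is smooth and irreducible. We restrict $D$ and $\mathcal V$ to $S$ and keep the same notation. By Claim 4.3, $D^2>0$.

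For a non zero torsion free sheaf $\mathcal Q$ on $S$, set
$$\mu(\mathcal Q)=\frac{c_1(\mathcal Q)\cdot D}{\operatorname{rk}(\mathcal Q)\,D^2}.$$

Let $C\subset S$ be a general member of a base point free multiple of $D$. Since $D$ is big, both $C$ and its inverse image $\widetilde C\subset F_S$ are smooth and irreducible. If $g\colon\widetilde C\to C$ is the projection, then
$$\mathcal V|_C=g_*\mathcal O_{\widetilde C},\qquad\mathcal V^\vee|_C=g_*\omega_{\widetilde C/C},\qquad\deg\omega_{\widetilde C/C}=d\,(D\cdot C).$$
By Remark 2.6, subsheaves of $\mathcal V$ have $\mu\le0$, and torsion free quotients of $\mathcal V$ have $\mu\ge-1$.

Let $\mathcal Q_t$ be the graded pieces of the Harder–Narasimhan filtration of $\mathcal V$. Denote their ranks by $s_t$ and their slopes by $-a_t$, so that $0\le a_t\le1$. By Bogomolov's inequality and the Hodge index theorem,
$$\operatorname{ch}_2(\mathcal Q_t)\le\frac{c_1(\mathcal Q_t)^2}{2s_t}\le\frac12s_ta_t^2D^2.$$
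Summing over $t$ and using Claim 4.4, we get
$$\frac d2\le\sum_ts_ta_t^2\le\sum_ts_ta_t=\frac d2.$$
So each $a_t$ is $0$ or $1$. Therefore the largest subsheaf $\mathcal V_0\subseteq\mathcal V$ of slope $0$ has rank $d/2$. It is saturated, hence locally free, and it contains $\mathcal O_S$.

We show that $\mathcal V_0$ defines an étale cover, adapting an argument for covers of curves from Lazarsfeld's appendix to [PS]. For general $C$, the bundle $\mathcal V_0|_C$ has degree $0$ and no subsheaf of positive degree. So it is semistable, and so is its tensor square. Hence the image of the multiplication $\mathcal V_0\otimes\mathcal V_0\to\mathcal V$ has slope at least $0$, and it lies in $\mathcal V_0$.

Thus $\mathcal V_0$ is a saturated subalgebra of $\mathcal V$. Its spectrum $S'$ is the normalization of $S$ in a subfield of $\mathbb C(F_S)$. The discriminant of $S'\to S$ is an effective divisor of class $-2c_1(\mathcal V_0)$, so its intersection with $D$ is zero. It is supported on the branch locus of $F_S\to S$.

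By Bertini's theorem, each component of that branch locus is the restriction to $S$ of a component of the branch divisor of $F\to Y$. So it is a nef curve, and by the Hodge index theorem it has positive intersection with $D$. Hence the discriminant is zero and $S'\to S$ is étale. Since $S$ is simply connected, $\operatorname{rk}\mathcal V_0=1$, that is, $d=2$. ∎

We can now conclude the proof of the Proposition. The morphism $\psi$ is a double cover, and it has two branch points on a general fiber of $Y\times\mathbb P^1\to Y$. So its branch divisor lies in $|L^{\otimes2}\boxtimes\mathcal O(2)|$ for a line bundle $L$ on $Y$, and
$$-K_X=\psi^*\bigl((-K_Y-L)\boxtimes\mathcal O(1)\bigr).$$
Hence $-K_Y-L$ is ample. Comparing with (4.2) gives $L\sim_{\mathbb Q}D$, so $L$ is nef with $\kappa(L)\ge2$, and $Y$ is Fano.

Finally, the branch divisor is given by a binary quadratic form with coefficients in $H^0(Y,L^{\otimes2})$. Its discriminant is a section of the non trivial bundle $L^{\otimes4}$, so it vanishes at some $y\in Y$. A reduced component $\ell$ of $\pi^{-1}(y)$ has $A\cdot\ell=1$. ∎

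The converse of Proposition 4.1 holds for every smooth branch divisor.

**Proposition 4.6.** *Let $Y$ be a Fano manifold with no birational contraction. Let $L$ be a nef line bundle on $Y$ with $\kappa(L)\ge2$ and $-K_Y-L$ ample. Let $\psi\colon X\to Y\times\mathbb P^1$ be a double cover of type $(L,1)$, with $X$ smooth. Then $X$ is Fano with no birational contraction, and $\rho_X=\rho_Y+1$.*

*Proof.* The formula for $-K_X$ above shows that $X$ is Fano. The projection $\pi\colon X\to Y$ is a conic bundle.

Suppose that $\rho_X>\rho_Y+1$. The generic fiber of $\pi$ has Picard number $1$, so some prime divisor $\Delta\subset Y$ has reducible inverse image. Let $E$ be one of its components. The fiber over a general point of $\Delta$ is a pair of lines $\ell\subset E$ and $\ell'\not\subset E$, exchanged by the covering involution $\iota$. We have $E\cdot\ell'=-E\cdot\ell>0$. So the anti-invariant class $\eta=E-\iota^*E$ satisfies $\eta\cdot\ell\ne0$.

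Let $S\subseteq Y$ be a general complete intersection surface. Then $T=\pi^{-1}(S)$ is a smooth threefold containing such a line $\ell$. Let $N\subset T$ be the ramification divisor of $T\to S\times\mathbb P^1$. It is fixed pointwise by $\iota$, so $\eta$ restricts to zero in $H^2(N,\mathbb Q)$. Hence $\eta|_T\cup N=0$.

The class of $N$ is the pull-back of $L|_S\boxtimes\mathcal O(1)$, which is semiample and big. A surface contracted to a point by the associated morphism would map onto some $S\times\{t\}$, and this is impossible because $L|_S$ is big. By Theorem 2.7 we get $\eta|_T=0$, a contradiction.

So $\rho_X=\rho_Y+1$, and every divisor $G$ on $X$ satisfies $2G\equiv\psi^*\psi_*G$. Effective divisors on $Y\times\mathbb P^1$ are nef, hence the same holds on $X$. ∎

*Proof of Theorem 1.1.* For a smooth variety presented as in the statement, the anticanonical bundle is the pull-back of
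$$\Bigl(-K_Z-\sum_jL_j\Bigr)\boxtimes\mathcal O(\underbrace{2,\dots,2}_{r_0},1,\dots,1)\tag{4.7}$$
under the finite morphism to $Z\times(\mathbb P^1)^{r_0+\dots+r_m}$.

Let $X$ be Fano with no birational contraction. Let $\varphi_1,\dots,\varphi_c$ be its contractions onto $\mathbb P^1$, and let $X\to Z$ be the contraction of the face spanned by their dual rays. No $\varphi_i$ factors through $Z$, so $Z$ has no contraction onto $\mathbb P^1$.

We prove by induction on $c$ that $X$ has a presentation over this $Z$, in which the $\varphi_i$ are the projections to the factors $\mathbb P^1$. If $c=0$, then $X=Z$.

Let $c>0$ and apply Proposition 4.1 to $\varphi_c$. The Fano manifold $Y$ has exactly $c-1$ contractions onto $\mathbb P^1$, induced by $\varphi_1,\dots,\varphi_{c-1}$, and it gives the same $Z$. By induction
$$Y\cong(\mathbb P^1)^{r_0}\times(W_1\times_Z\cdots\times_ZW_m).$$
If $X\cong Y\times\mathbb P^1$ we are done. Otherwise let $L$ be as in Proposition 4.1 (2).

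For $i<c$, let $A_i$ be the class of a fiber of $Y\to\mathbb P^1$. By Proposition 4.1 applied to $Y$, the dual ray contains a curve $\ell_i$ with $A_i\cdot\ell_i=1$. By (4.7), $-K_Y\cdot\ell_i$ equals $2$ for the $r_0$ direct factors and $1$ for the other indices. Since
$$0\le L\cdot\ell_i<-K_Y\cdot\ell_i,$$
we have $L\cdot\ell_i=1$ for $i$ in a set $J$ of direct factors, and $L\cdot\ell_i=0$ otherwise. By 2.2, $L-\sum_{i\in J}A_i$ is the pull-back of a line bundle $L_{m+1}$ on $Z$. This line bundle is nef, because the nef cone of $Y$ is simplicial.

Write $Y=Y'\times(\mathbb P^1)^J$. Since $Y'\to Z$ is a contraction, every section of $L^{\otimes2}\boxtimes\mathcal O(2)$ comes from $Z\times(\mathbb P^1)^J\times\mathbb P^1$. Hence
$$X\cong Y'\times_ZW_{m+1},$$
where $W_{m+1}$ is a double cover of type $(L_{m+1},r_{m+1})$ and $r_{m+1}=|J|+1$. Moreover
$$r_{m+1}+\kappa(L_{m+1})=\kappa(L)+1\ge3.$$
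Condition (3) follows from (4.7), and this completes the induction.

Conversely, let $X$ be a smooth variety presented as in the statement. We show by induction on $m$ that it is Fano with no birational contraction, and that
$$\rho_X=\rho_Z+r_0+\dots+r_m.$$
This is clear for $m=0$. For $m>0$, the variety $X$ is a double cover of $Y\times\mathbb P^1$ of type $(L,1)$, where
$$Y=(\mathbb P^1)^{r_0}\times(W_1\times_Z\cdots\times_ZW_{m-1})\times(\mathbb P^1)^{r_m-1}$$
and $L$ is the pull-back of $L_m\boxtimes\mathcal O(1,\dots,1)$ from $Z\times(\mathbb P^1)^{r_m-1}$.

As $X\to Y$ is flat and surjective, $Y$ is smooth, and the induction hypothesis applies to it. We have $\kappa(L)=\kappa(L_m)+r_m-1\ge2$, and $-K_Y-L$ is ample by (4.7). So Proposition 4.6 gives what we want.

In particular $\dim Z-\rho_Z=n-\rho_X$. Finally $Z$ has no contraction onto a curve, so $3\rho_Z\le2\dim Z$ by Corollary 3.7. This is the inequality $\dim Z\le3(n-\rho_X)$. ∎

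## 5. Applications and examples

*Proof of Corollary 1.3.* The first part is Corollary 3.7, since a smooth curve dominated by $X$ is rational.

For the second part, suppose that $m>0$ in the presentation constructed in Section 4. Proposition 4.1 and (4.7) then give a curve of anticanonical degree $1$. So $m=0$. ∎

*Proof of Corollary 1.4.* We have $\dim Z\le3\delta$, so there are finitely many families of $Z$ by [KMM].

Consider the $i$-th extremal ray of $Z$. The general fiber of its contraction is a Fano manifold of dimension $f(i)$. By Mori's theorem the ray contains a curve $C_i$ with $-K_Z\cdot C_i\le f(i)+1$. Condition (3) of Theorem 1.1 gives $\sum_jL_j\cdot C_i\le f(i)$.

A non trivial $L_j$ is positive on some $C_i$, and $\sum_if(i)\le\dim Z$ by (3.5). So at most $\dim Z\le3\delta$ of the $L_j$ are non trivial.

If $L_j$ is trivial, the branch divisor of $W_j$ comes from $(\mathbb P^1)^{r_j}$. Then $W_j$ is the product of $Z$ with a double cover of $(\mathbb P^1)^{r_j}$. ∎

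**Example 5.1 (Flag threefolds).** Let $V\subset\mathbb P^2\times\mathbb P^2$ be a smooth divisor of bidegree $(1,1)$, and let $X=V^\delta\times(\mathbb P^1)^c$. Then $n-\rho_X=\delta$, the variety $Z=V^\delta$ has dimension $3\delta$, and $X$ has exactly $c=3\rho_X-2n$ contractions onto $\mathbb P^1$. So the bounds in Theorem 1.1 and Corollary 1.3 are sharp.

**Example 5.2 (Small values of $n-\rho_X$).** If $\rho_X=n$, then $Z$ is a point. So $X$ is a product of copies of $\mathbb P^1$ and of double covers of $(\mathbb P^1)^r$, $r\ge3$, branched in degree $(2,\dots,2)$, as in [D].

If $\rho_X=n-1$, the case studied in [O], then $Z$ is $\mathbb P^2$ or a Fano threefold of Picard number $2$ with two contractions onto $\mathbb P^2$.

If $\rho_X=n-2$, then $(\dim Z,\rho_Z)$ is one of $(3,1)$, $(4,2)$, $(5,3)$, $(6,4)$. These occur, for instance, for $\mathbb P^3$, $\mathbb P^2\times\mathbb P^2$, $\mathbb P^2\times V$ and $V\times V$.

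**Example 5.3 (Fiber products).** Let $Z=\mathbb P^s$ with $s\ge2$, and take $m\le s$ general double covers of types $(\mathcal O(1),r_j)$, with arbitrary $r_j\ge1$. The branch divisors meet transversally in $Z\times(\mathbb P^1)^{r_1+\dots+r_m}$, so the fiber product $X$ is smooth. By Theorem 1.1 it is Fano with no birational contraction, and $n-\rho_X=s-1$. The finite morphism of Theorem 1.2 has degree $2^m$.

**Example 5.4 (A connected graph with $n=2\rho-1$).** Let $\rho\ge3$, and let
$$X\subset\mathbb P^2\times(\mathbb P^3)^{\rho-2}\times\mathbb P^2$$
be defined by general bilinear equations $b_i(x_i,x_{i+1})=0$, for $i=1,\dots,\rho-1$. This is a Fano manifold of dimension $2\rho-1$.

Forgetting $x_\rho$ maps $X$ onto a tower of $\mathbb P^2$-bundles over $\mathbb P^2$. This map is a $\mathbb P^1$-bundle outside a subset of codimension $2$ in $X$, so $\rho_X=\rho$. For each $i$, the variety $X$ is covered by lines along which only $x_i$ varies. Hence every effective divisor is a non negative combination of the hyperplane classes, and is nef.

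We have $f(i)=1$ and $f(\{i,i+1\})\ge3$, so the graph of $X$ is connected. Together with $\mathbb P^1$ and $V$, this shows that equality can hold in Theorem 1.2 (2) for every Picard number.
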